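\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cpc}{\operatorname{cap}}

\title[The Mahler operator and Lehmer's problem]{Eigenvectors of the Mahler operator and the $L^p$ Lehmer problem}
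\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fili and Miner attached $L^p$ norms to the Mahler measure in order to reformulate Lehmer's problem. We prove that these norms equal the $L^p$ Mahler measures on their irreducible elements of large degree $d$ and measure at most $d^\theta$, for every $\theta<1/2$, and that this fails at the exponent $1/2$. We deduce a corrected form of their equivalence theorem with a smaller test set, and we decompose the group generated by this set into explicit orthogonal lattices. The equivalent statements are shown to hold for $p\geq 2$. For $1<p<2$ we improve the constant in the Dobrowolski--Louboutin bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height and let $m(\al)=(\deg\al)\,h(\al)$ be the logarithmic Mahler measure. Lehmer's problem \cite{Leh} is to decide whether $m$ is bounded away from zero on $\Qbar^\times\setminus\Tor(\Qbar^\times)$. The strongest general estimate is that of Dobrowolski \cite{Dob}. With Louboutin's constant \cite{Lou} it reads
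\begin{equation}\label{eqn:louboutin}
 m(\al)\geq \Big(\frac94-o(1)\Big)\Big(\frac{\log\log d}{\log d}\Big)^3,\qquad d=\deg\al\to\infty.
\end{equation}

Allcock and Vaaler \cite{AV} identified $\cF=\Qbar^\times/\Tor(\Qbar^\times)$ with a $\bQ$-vector space of functions $f_\al$ on the places of $\Qbar$. For $\al$ in a number field $K$, the $L^p$ norm is
\[
 \|f_\al\|_p=\bigg(\sum_{v}\frac{[K_v:\bQ_v]}{[K:\bQ]}\,\big|\log\|\al\|_v\big|^p\bigg)^{1/p},
\]
where $\|\cdot\|_v$ extends a standard absolute value of $\bQ$, and a maximum is taken if $p=\infty$. Put $m_p(\al)=(\deg\al)\|f_\al\|_p$, so that $m_1=2m$. Fili and Miner \cite{FM} conjectured, for each $1\leq p\leq\infty$, that
\begin{equation}\tag{$*_p$}\label{eqn:star}
 m_p(\al)\geq c_p>0\quad\text{for all}\quad \al\in\Qbar^\times\setminus\Tor(\Qbar^\times).
\end{equation}
The case $p=1$ is Lehmer's conjecture. The case $p=\infty$ amounts to the Schinzel--Zassenhaus conjecture, which Dimitrov \cite{Dim} has proved.

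We need some notation from \cite{FM}. Let $V_K$ be the $\bQ$-span of the $f_\al$ with $\al\in K^\times$, and let $P_K$ be the orthogonal projection onto $V_K$. The smallest field $K$ with $f\in V_K$ is written $K_f$, and $\delta(f)=[K_f:\bQ]$. Let $V^{(n)}$ be the sum of the $V_K$ with $[K:\bQ]\leq n$, and let $T^{(n)}$ project orthogonally onto the complement of $V^{(n-1)}$ in $V^{(n)}$. The \emph{Mahler operator} and the \emph{Mahler $p$-norm} are
\[
 M=\sum_{n\geq1}n\,T^{(n)},\qquad \|f\|_{m,p}=\|Mf\|_p .
\]
The set $\cL$ of \emph{Lehmer irreducible} elements consists of those $f$ which equal $f_\al$ for some $\al\in K_f^\times$. For such $f$ we write $m_p(f)=\delta(f)\|f\|_p$. The set $\cP$ of \emph{projection irreducible} elements consists of those $f$ with $P_Kf=0$ for all $K\subsetneq K_f$. Finally $\cU$ is the subspace of units and $\cU_{m,p}$ is its completion under $\|\cdot\|_{m,p}$.

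Theorems 4 and 5 of \cite{FM} state that \eqref{eqn:star} is equivalent to
\begin{equation}\tag{$**_p$}\label{eqn:starstar}
 \|f\|_{m,p}\geq c_p>0\quad\text{for all}\quad 0\neq f\in\cL\cap\cP\cap\cU,
\end{equation}
and also to the closedness in $\cU_{m,p}$ of the group generated by $\cL\cap\cP\cap\cU$. The argument given there relies on the identity $Mf=\delta(f)f$ for projection irreducible $f$. This identity is false in general (Example \ref{ex:sharp}), because $f$ may project nontrivially to a field of small degree which is not contained in $K_f$. The following condition rules this out.

\begin{defn*}
 An element $f\in\cF$ is \emph{strongly irreducible} if $P_Kf=0$ for every number field $K$ of degree at most $\delta(f)$ which is not conjugate to $K_f$. We write $\cP^*$ for the set of such elements.
\end{defn*}

Clearly $\cP^*\subseteq\cP$. If $f\in\cP^*$ and $\delta(f)=d$, then $f$ lies in $V^{(d)}$ and is orthogonal to $V^{(d-1)}$, so $Mf=df$. Our main result is that the two notions of irreducibility agree up to a square root threshold, and no further.

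\begin{thm}\label{thm:main}
 Let $0\leq\theta<1/2$. There is a constant $d_0=d_0(\theta)$ such that every $f\in\cL\cap\cP$ with $\delta(f)\geq d_0$ and $m_1(f)\leq\delta(f)^\theta$ is strongly irreducible. In particular
 \[
  \|f\|_{m,p}=m_p(f)\quad\text{for all}\quad 1\leq p\leq\infty.
 \]
 The exponent $1/2$ is best possible: there is a sequence in $\cL\cap\cP\cap\cU$ along which $\delta(f)\to\infty$, $m_1(f)\leq2\,\delta(f)^{1/2}$, and $\|f\|_{m,p}/m_p(f)\to0$ for every $p$.
\end{thm}

Fix $\theta$ as above, take $d_0$ sufficiently large, and put
\[
 \cS=\{f\in\cL\cap\cP\cap\cU:\ \delta(f)\geq d_0,\ m_1(f)\leq\delta(f)^\theta\},\qquad \Gamma_\theta=\langle\cS\rangle .
\]
The additive group $\Gamma_\theta$ has a simple shape. Recall that $A_{n-1}^*$ is the lattice generated by the $n$ vertices of a regular simplex centered at the origin.

\begin{thm}\label{thm:lattice}
 The group $\Gamma_\theta$ is an orthogonal direct sum of lattices, each of which is similar to some $\bZ^n$ or $A_{n-1}^*$ and lies in an eigenspace of $M$. For $1\leq p\leq\infty$,
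 \[
  \frac12\inf_{f\in\cS}m_p(f)\ \leq\ \inf_{0\neq\phi\in\Gamma_\theta}\|\phi\|_{m,p}\ \leq\ \inf_{f\in\cS}m_p(f).
 \]
\end{thm}

These results give an equivalence theorem in which smaller sets take the place of $\cL\cap\cP\cap\cU$.

\begin{thm}\label{thm:equiv}
 For each $1\leq p\leq\infty$ the following are equivalent:
 \begin{enumerate}
  \item the conjecture \eqref{eqn:star} holds;
  \item $\|\cdot\|_{m,p}$ is bounded away from zero on $(\cL\cap\cP^*\cap\cU)\setminus\{0\}$;
  \item $\|\cdot\|_{m,p}$ is bounded away from zero on $\cS$;
  \item $\Gamma_\theta$ is closed in $\cU_{m,p}$.
 \end{enumerate}
 In particular \eqref{eqn:starstar} implies \eqref{eqn:star}.
\end{thm}

We also prove unconditional lower bounds for all $p>1$.

\begin{thm}\label{thm:bounds}
 Let $\al\in\Qbar^\times\setminus\Tor(\Qbar^\times)$ have degree $d$.
 \begin{enumerate}
  \item[(a)] If $2\leq p\leq\infty$, then $m_p(\al)\geq1/\sqrt{10}$. Hence all four statements of Theorem \ref{thm:equiv} are true in this range.
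  \item[(b)] If $1<p<2$, then as $d\to\infty$,
  \[
   m_p(\al)\geq(C_p-o(1))\Big(\frac{\log\log d}{\log d}\Big)^3,
  \]
  where
  \[
   C_p=2\bigg(\int_0^1\sqrt{v-b_pv^2}\,dv\bigg)^{-2},\qquad b_p=1-\Big(\frac{p-1}{2p-1}\Big)^{1-1/p}.
  \]
 \end{enumerate}
\end{thm}

For $p=2$ the constant in (a) is within a factor of two of the optimal one, since the real root of $x^3-x-1$ has $m_2=0.596\ldots$. In (b), the bound \eqref{eqn:louboutin} would give the constant $9/2$, which is the value of our formula at $b_p=0$. Thus $C_p>9/2$ for every $p>1$; for instance $C_{3/2}\approx5.8$.

We do not prove \eqref{eqn:star} for any $p<2$. Nor do we decide whether \eqref{eqn:star} implies \eqref{eqn:starstar} on the whole of $\cL\cap\cP\cap\cU$.

The arithmetic input to Theorem \ref{thm:main} is the theorem of Amoroso and David \cite{AD}. The idea of applying it to several conjugates of one number is theirs, and was developed by Amoroso and Masser \cite{AM}. That small height forces large alternating groups on blocks of conjugates is also used by Jha and Thangadurai \cite{JT}, in work related to that of Chen. We supply a full argument for the form we need; it depends on the classification of finite simple groups. Theorem \ref{thm:bounds}(a) uses Dimitrov's power series, with an elementary capacity estimate in place of Dubinin's theorem. Theorem \ref{thm:bounds}(b) uses a weighted form of the determinant method of Cantor and Straus \cite{CS}, and its constants interpolate between those of Louboutin \cite{Lou} and Dubickas \cite{Du}.

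The paper is organized as follows. Section \ref{sect:reduce} contains the reduction to irreducible units and the example which shows that $1/2$ is sharp. In Section \ref{sect:galois} we study the Galois action on an element of small measure and prove Theorem \ref{thm:main}. Theorems \ref{thm:lattice} and \ref{thm:equiv} are proved in Section \ref{sect:norm}, and Theorem \ref{thm:bounds} in Section \ref{sect:bounds}.

\section{Reducing the Lehmer problem}\label{sect:reduce}

\subsection{Galois action and projections}
We use the following facts from \cite[\S2]{FM}. The group $G=\Gal(\Qbar/\bQ)$ acts on $\cF$ by $\sigma f_\al=f_{\sigma\al}$, preserving every $L^p$ norm. The stabilizer of $f$ is $G_f=\Gal(\Qbar/K_f)$. For an open subgroup $H$, let $P_Hf$ be the average of $f$ over its $H$-orbit. If $H=\Gal(\Qbar/K)$, then $P_H=P_K$. Hence $P_K$ does not increase $L^p$ norms, and $P_H=P_HP_J$ whenever $J\leq H$.

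Each $V^{(n)}$ is $G$-stable, so $M$ commutes with $G$ and therefore with every $P_K$. Elements of $\cU$ are supported on the archimedean places, which have total measure one, so their $L^p$ norms are nondecreasing in $p$.

\subsection{Reduction to irreducible units}
The next lemma is essentially in \cite[\S\S3--4]{FM}. We include a short proof.

\begin{lemma}\label{lemma:reduce}
 Let $\al\in\Qbar^\times\setminus\Tor(\Qbar^\times)$ and $1\leq p\leq\infty$. If $\al$ is not a unit, then $m_p(\al)\geq\log2$. If $\al$ is a unit, there is a nonzero $f\in\cL\cap\cP\cap\cU$ with $\delta(f)\leq\deg\al$ and $m_p(f)\leq m_p(\al)$.
\end{lemma}
\begin{proof}
 Suppose $\|\al\|_v\neq1$ at a finite place $v$ of $\bQ(\al)$ of local degree $d_v$. Then $|\log\|\al\|_v|\geq(\log2)/d_v$, and this place alone gives $\|f_\al\|_p\geq(\log2)/\deg\al$.

 Now let $\al$ be a unit. Among the non-torsion units $\beta$ with $m_p(\beta)\leq m_p(\al)$, choose one of least degree, and put $f=f_\beta$ and $K=\bQ(\beta)$. For $F\subsetneq K$, the unit $N_{K/F}\beta$ has class $[K:F]P_Ff$, so $m_p(N_{K/F}\beta)\leq m_p(\beta)$. By minimality it is torsion, that is, $P_Ff=0$. Since $P_{K_f}f=f\neq0$, we get $K_f=K$. Hence $f\in\cL\cap\cP$.
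\end{proof}

\subsection{An example at the threshold}
The following proves the last assertion of Theorem \ref{thm:main}.

\begin{example}\label{ex:sharp}
 For $n\geq5$, let $\eta_1,\ldots,\eta_n$ be the roots of $x^n-x-1$, whose Galois group is $S_n$ \cite{Os}. The classes $f_i=f_{\eta_i}$ are nonzero and sum to zero, so they span the standard representation of $S_n$. A subgroup of $S_n$ of index less than $n$ contains $A_n$. Thus $P_Kf_i=0$ whenever $[K:\bQ]<n$, and so $Mf_i=nf_i$.

 Put $f=f_1+f_2$. Its stabilizer is the maximal subgroup $S_2\times S_{n-2}$, which fixes $\eta_1\eta_2$, and $P_{\bQ}f=0$. Hence $f\in\cL\cap\cP\cap\cU$ and $\delta(f)=\binom n2$. On the other hand $Mf=nf$, so
 \[
  \|f\|_{m,p}=\frac{2}{n-1}\,m_p(f).
 \]
 Landau's inequality gives $m(\eta_i)\leq\frac12\log3$. Therefore $m_1(f)\leq(n-1)\log3\leq2\,\delta(f)^{1/2}$.
\end{example}

\section{Elements of small measure}\label{sect:galois}

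Throughout this section $f\in\cL\cap\cP$ has $\delta(f)=d$ and $\|f\|_1\leq d^{\theta-1}$. We fix $\beta$ with $1/2<\beta<1-\theta$ and put $\gamma=2\beta-1>0$. All assertions are for $d$ sufficiently large in terms of $\theta$ and of any parameters that have been fixed.

\subsection{A bound for the rank}
We use \cite[Th\'eor\`eme 1.6]{AD}: for each $r$ there are $c(r),\kappa(r)>0$ such that multiplicatively independent numbers $\al_1,\ldots,\al_r$ in a field of degree $D$ satisfy
\begin{equation}\label{eqn:AD}
 h(\al_1)\cdots h(\al_r)\geq c(r)\,D^{-1}(\log3D)^{-\kappa(r)}.
\end{equation}
Let $\Omega$ be the set of lines $\bQ\,\sigma f$ with $\sigma\in G$. Conjugates of $f$ on the same line agree up to sign, since they have the same norm. Thus $d/2\leq|\Omega|\leq d$.

\begin{lemma}\label{lemma:rank}
 Fix $r\geq1$. A subgroup $H\leq G$ which stabilizes each of $r$ linearly independent lines of $\Omega$ has index at least $d^{\beta r}$. In particular, if $A>0$ is fixed and $[G:H]\leq d^A$, then the lines of $\Omega$ stabilized by $H$ span a space of dimension less than $2A$.
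\end{lemma}
\begin{proof}
 A subgroup of index at most $2^r$ in $H$ fixes conjugates $g_1,\ldots,g_r$ of $f$ spanning these lines. Since $g_i\in\cL$, they are represented by multiplicatively independent numbers in a field of degree at most $2^r[G:H]$. These numbers have height at most $d^{\theta-1}$. As $\beta<1-\theta$, the claim follows from \eqref{eqn:AD}.
\end{proof}

Choose a block $\Delta$ for the action of $G$ on $\Omega$ which contains $\bQ f$ and is minimal subject to $n=|\Delta|\geq2$. We allow $\Delta=\Omega$. The \emph{blocks} will be the $k=|\Omega|/n$ translates of $\Delta$, so that $kn\leq d$. The setwise stabilizer $G_\Delta$ induces a primitive group $X$ on $\Delta$. By Lemma \ref{lemma:rank} with $r=2$,
\begin{equation}\label{eqn:subdegree}
 n\geq|X_\omega\,\omega'|\geq d^{\gamma}\qquad\text{for distinct }\omega,\omega'\in\Delta.
\end{equation}
Let $Y\leq X$ and $\omega\in\Delta$. The stabilizer of $\omega$ in the centralizer $C_X(Y)$ stabilizes every line of $Y\omega$. Hence
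\begin{equation}\label{eqn:centralizer}
 \text{a subgroup of index at most $d\,[X:C_X(Y)]$ in $G$ stabilizes each line of $Y\omega$.}
\end{equation}

Let $W$ be the span of $\Delta$, let $\widetilde X$ be the image of $G_\Delta$ in $GL(W)$, and let $S$ be the kernel of $\widetilde X\to X$. The group $S$ acts on each line of $\Delta$ through a character with values $\pm1$. Equality of these characters is an $X$-invariant equivalence relation on $\Delta$. By primitivity, one of two cases occurs:
\begin{itemize}
 \item[(I)] The $n$ characters are distinct. Then the lines of $\Delta$ are linearly independent.
 \item[(II)] The characters coincide. Then $S\subseteq\{\pm1\}$.
\end{itemize}

\subsection{The group induced on a block}
For a nonabelian finite simple group $T$, let $R(T)$ be the least degree of a nontrivial complex projective representation. Besides the classification, we use the following standard facts; see \cite[Theorem 5.2A]{DM}, \cite{LS} and \cite[Chapter 5]{KL}.
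\begin{itemize}
 \item[(G1)] For large $a$, a subgroup of $A_a$ of index less than $\binom a2$ is $A_a$ or a point stabilizer.
 \item[(G2)] For large $a$ we have $R(A_a)=a-1$, and the faithful irreducible representations of the double cover of $A_a$ have degree greater than $a$.
 \item[(G3)] If $T$ is of Lie type and bounded rank, then $|T|\leq R(T)^{O(1)}$. If $T$ is classical with natural module $\bF_q^m$ and $m$ is large, then $R(T)\geq q^{m/4}$ and $|\Out T|\ll m\log q$. Also $R(PSL_{12}(\ell))\geq\ell^{11}-1$ for every prime $\ell$.
 \item[(G4)] $T$ is generated by two elements, so $|\Aut T|\leq|T|^2$.
\end{itemize}
If $Y\leq X$ is quasisimple with simple quotient $\overline Y$, and $Y$ moves $\omega$, then
\begin{equation}\label{eqn:R}
 \dim\operatorname{span}(Y\omega)\geq R(\overline Y).
\end{equation}
Indeed, in case (I) the left side is the degree of a nontrivial permutation representation of $Y$. In case (II) the derived group of the preimage of $Y$ in $\widetilde X$ is quasisimple and acts nontrivially on the span.

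\begin{prop}\label{prop:alternating}
 The group $X$ contains $A_n$, and $d<\binom n2$.
\end{prop}
\begin{proof}
 \emph{Step 1: $\log|X|/\log d\to\infty$.} Suppose $|X|\leq d^A$ with $A$ fixed. The kernel of $G_\Delta\to X$ has index at most $d^{A+1}$ in $G$, so $\dim W<2A+2$ by Lemma \ref{lemma:rank}. By Minkowski's theorem, finite subgroups of $GL_r(\bQ)$ have order bounded in terms of $r$. Then $n$ is bounded, contrary to \eqref{eqn:subdegree}.

 Let $N$ be a minimal normal subgroup of $X$. It is transitive on $\Delta$.

 \emph{Step 2: $N$ is not abelian.} Otherwise $N\cong\bF_\ell^m$ is regular and $X\leq AGL_m(\ell)$. Then $|X|\leq n^{m+1}$, so $m\geq32$ by Step 1. Put $\omega=\bQ f$. If $U\leq N$ is generated by four elements, then $[X:C_X(U)]\leq n^4$. By \eqref{eqn:centralizer} and Lemma \ref{lemma:rank}, the span of $U\omega$ has dimension less than $10$. In case (I) this is false for any $U$ of order $\ell^4$.

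 In case (II), commutators in $\widetilde X$ define an alternating pairing $N\times N\to\{\pm1\}$. Choose an isotropic subgroup $N_0$ of rank at least $16$. Its preimage is abelian, so we can split $f$ into eigenvectors in $W\otimes\bC$. Fix one character $\chi_0$ which occurs. As $\chi$ runs over those which occur, the ratios $\chi/\chi_0$ are characters of $N_0$. They generate its dual, since an element killed by all of them fixes $\omega$. Choose $16$ ratios which are independent over $\bF_\ell$. They map $N_0$ onto $\mu_\ell^{16}$, so there are four elements of $N_0$ on which they take $16$ distinct quadruples of values. For the group $U$ generated by these elements, the span of $U\omega$ has dimension at least $16$. This is again a contradiction.

 \emph{Step 3: the number of simple factors is bounded.} Write $N=T_1\times\cdots\times T_t$ with each $T_i$ isomorphic to a nonabelian simple group $T$. Since $X=NX_\omega$, the group $X_\omega$ permutes the $T_i$ transitively, and the orbits $T_i\omega$ have a common size $e\geq2$. Let $Q$ be the product of the projections of $N_\omega$ to the $T_i$. It is normalized by the maximal subgroup $X_\omega$ and contains $N_\omega$, so $Q=N_\omega$ or $Q=N$. In the second case $N_\omega$ is a product of diagonal subgroups, by Scott's lemma on subdirect products. Each involves at least two factors, because $e\geq2$. Thus
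 \begin{equation}\label{eqn:onan}
  n=e^t\qquad\text{or}\qquad n\geq|T|^{t/2}.
 \end{equation}
 In both cases $e\leq d^{2/t}$ and $t\leq2\log_2d$. The set $\bigcup_iT_i\omega$ is $X_\omega$-invariant, so \eqref{eqn:subdegree} gives $d^\gamma\leq te\leq2d^{2/t}\log_2d$. Hence $t\leq4/\gamma$.

 \emph{Step 4: $T$ is alternating of large degree.} The group $C_X(N)$ is semiregular, so
 \[
  [X:N]\leq n\,t!\,|\Out T|^t .
 \]
 By (G4) and Step 1, $\log|T|/\log d\to\infty$, while $R(T)\leq e\leq d$. By the classification and (G3), $T$ is alternating of large degree or classical with natural module $\bF_q^m$ of large dimension.

 Suppose $T$ is classical. Then $q^m\leq d^4$ and $[X:N]\leq d^2$ by (G3). Let $\ell$ be the characteristic. The group $T_1$ contains a subgroup $Y\cong SL_{12}(\ell)$. It acts on a $12$-dimensional subspace in the linear case, on a dual pair of totally singular $12$-dimensional subspaces otherwise, and trivially on a complement. It is generated by $22$ elementary matrices $x$, and for each of them $x-1$ has rank at most $2$ on $\bF_q^m$. There are at most $q^{4m}\leq d^{16}$ matrices of rank at most $2$. Hence $[X:C_X(Y)]\leq d^{2+22\cdot16}=d^{354}$. By \eqref{eqn:centralizer} and Lemma \ref{lemma:rank}, each $Y$-orbit in $\Delta$ spans a space of dimension less than $710$. But by \eqref{eqn:R} some orbit spans a space of dimension at least $2^{11}-1$.

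 \emph{Step 5: the action is the natural one.} We now have $T=A_a$. Fix $w$ large enough that (G2) applies to $A_w$ and $\beta(w-1)-1>w/2$. Let $Y=A_w\leq T_1$ be the standard subgroup. Since $\Aut A_a=S_a$, we have $[X:C_X(Y)]\leq ta^w$. Combining \eqref{eqn:centralizer}, \eqref{eqn:R} and Lemma \ref{lemma:rank} gives
 \[
  d^{\beta(w-1)}\leq d\,t\,a^w .
 \]
 Therefore $a^2/d\to\infty$, and $n\leq d<\binom a2$. As $e\geq a$, \eqref{eqn:onan} forces $t=1$. Now (G1) gives $n=a$.
\end{proof}

Note that this gives $k\leq d/n<(n-1)/2$.

\subsection{Frames and simplices}
\begin{lemma}\label{lemma:block}
 There are conjugates $f_1,\ldots,f_n$ of $f$, one on each line of $\Delta$, which are either mutually orthogonal or the vertices of a regular simplex centered at $0$. Moreover:
 \begin{enumerate}
  \item a nonzero vector of $W$ with at most $d$ images under $G_\Delta$ lies on a line of $\Delta$;
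  \item a subgroup of index less than $n$ in $G_\Delta$ induces at least $A_n$ on $\Delta$ and acts irreducibly on $W$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 The first claim in (2) follows from (G1).

 In case (I), $S$ is an $A_n$-invariant subgroup of $\{\pm1\}^\Delta$ which contains a nonscalar element. Any such subgroup contains the group $S_0$ of all even sign changes: the product of a nonscalar element with its conjugate by a suitable $3$-cycle changes exactly two signs. Since $S_0$ acts by isometries, the lines of $\Delta$ are orthogonal.

 Let $v$ be as in (1). By (G1), its stabilizer induces a group containing the stabilizer $A_{n-1}$ of some line $\omega_0$. If $v\notin\omega_0$, then $v$ has at least $n-1$ nonzero coordinates, and its $S_0$-orbit has $2^{n-1}>d$ elements. This proves (1). For (2), the image of the subgroup meets $S$ in an $A_n$-invariant subgroup of index less than $n$, and so it contains $S_0$. The lines of $\Delta$ are pairwise nonisomorphic $S_0$-modules and are permuted transitively, which gives irreducibility.

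 In case (II), let $A$ be the derived group of the preimage of $A_n$ in $\widetilde X$. It is normal in $\widetilde X$. As $\dim W\leq n$, (G2) shows that $-1\notin A$, so $A\cong A_n$. The stabilizer of $\bQ f$ in $A$ is perfect and hence fixes $f$. Thus $Af=\{f_1,\ldots,f_n\}$ has one element on each line. The subgroup of $G_\Delta$ generated by $G_f$ and the preimage of $A$ is larger than $G_f$, and the orbit of $f$ under it is $Af$. Since $f\in\cP$, we get $\sum f_i=0$. So $W$ is the standard representation of $A_n$, and the $f_i$ form a regular simplex.

 In this representation $A_n$ fixes no nonzero vector, and a point stabilizer fixes only the corresponding line. So (G1) gives (1). It also gives (2), since the image of the subgroup contains $A$.
\end{proof}

\begin{lemma}\label{lemma:unlinked}
 Let $\Delta'\neq\Delta$ be a block and let $B=G_\Delta\cap G_{\Delta'}$. No subgroup of index at most $d$ in $B$ stabilizes both a line $\omega\in\Delta$ and a line $\omega'\in\Delta'$.
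\end{lemma}
\begin{proof}
 The group $B$ has index less than $k<n$ in both $G_\Delta$ and $G_{\Delta'}$. By Lemma \ref{lemma:block}(2), it induces at least $A_n$ on each block, and it is irreducible on $W$ and on the span $W'$ of $\Delta'$. By Lemma \ref{lemma:block}(1), no line of $\Delta'$ lies in $W$. Hence $W\cap W'=0$.

 Suppose that a subgroup as in the statement exists. Then the orbit of $\omega'$ under $B_\omega$ has at most $d/n<n-1$ elements. Since $[B:B_\omega]=n$, (G1) shows that $B_\omega$ induces on $\Delta'$ a group containing a point stabilizer $A_{n-1}$. It follows that $B_\omega$ fixes $\omega'$, and so $B_\omega=B_{\omega'}$.

 Choose $\sigma\in B\setminus B_\omega$. The four lines $\omega,\sigma\omega,\omega',\sigma\omega'$ are linearly independent. They are all stabilized by $B_\omega\cap B_{\sigma\omega}$, whose index in $G$ is at most $k^2n^2\leq d^2$. This contradicts Lemma \ref{lemma:rank}.
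\end{proof}

\subsection{Strong irreducibility and proof of Theorem \ref{thm:main}}
Together with Example \ref{ex:sharp}, the following proposition proves Theorem \ref{thm:main}.

\begin{prop}\label{prop:strong}
 Suppose $[K:\bQ]\leq d$ and $P_Kf\neq0$. Then there is a conjugate $g$ of $f$ with $\bQ g\in\Delta$ such that $K=K_g$ and $P_Kf\in\bQ g$.
\end{prop}
\begin{proof}
 Put $H=\Gal(\Qbar/K)$ and $J=H\cap G_\Delta$, so that $[G_\Delta:J]\leq d$. Since $P_H=P_HP_J$, the vector $P_Jf\in W$ is nonzero. By Lemma \ref{lemma:block}(1) it is a multiple of a conjugate $g$ of $f$ with $\bQ g\in\Delta$. In particular $J$ fixes $g$.

 Suppose some $\sigma\in H$ sends $\Delta$ to $\Delta'\neq\Delta$. Then $H\cap G_{\Delta'}=\sigma J\sigma^{-1}$ fixes $\sigma g$. So $H\cap G_\Delta\cap G_{\Delta'}$ fixes both $g$ and $\sigma g$, contrary to Lemma \ref{lemma:unlinked}. Hence $H=J\leq G_g$. As $[G:G_g]=d\geq[G:H]$, we conclude that $H=G_g$.
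\end{proof}

\section{The Mahler $p$-norm}\label{sect:norm}

\subsection{The group $\Gamma_\theta$ and proof of Theorem \ref{thm:lattice}}
We enlarge $d_0$ so that, by \eqref{eqn:AD} with $r=2$, a field of degree $d\geq d_0$ cannot contain two multiplicatively independent numbers of height at most $d^{\theta-1}$.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
 Let $K$ be the minimal field of some element of $\cS$. By the choice of $d_0$, all elements of $\cS$ with this minimal field lie on one line. The classes of the units of $K$ on that line form a cyclic group. Let $g_K$ be a generator. Then $g_K\in\cS$ and $\sigma g_K=\pm g_{\sigma K}$, and the $g_K$ generate $\Gamma_\theta$. Divide each Galois orbit of lines $\bQ g_K$ into blocks as in Section \ref{sect:galois}.

 Let $[K:\bQ]\leq[K':\bQ]$. Proposition \ref{prop:strong} applied to $g_{K'}$ shows that
 \begin{equation}\label{eqn:orth}
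  P_Kg_{K'}\in\bQ g_K,\quad\text{and }P_Kg_{K'}=0\text{ unless $\bQ g_K$ and $\bQ g_{K'}$ are in the same block.}
 \end{equation}
 Since $P_K$ is self-adjoint and fixes $g_K$, different blocks are orthogonal. By Lemma \ref{lemma:block}, each block generates a lattice similar to $\bZ^n$ or $A_{n-1}^*$. By Theorem \ref{thm:main}, $M$ acts on it as multiplication by the common degree of its generators.

 Now let $0\neq\phi\in\Gamma_\theta$. Among the blocks in which $\phi$ has a nonzero component, choose one of least degree. Write this component as $\sum c_if_i$ with $c_i\in\bZ$ and $f_i\in\cS$ as in Lemma \ref{lemma:block}, and put $K_i=K_{f_i}$. By \eqref{eqn:orth},
 \[
  P_{K_i}\phi=t_if_i,\qquad t_i=\frac{\langle\phi,f_i\rangle}{\langle f_i,f_i\rangle}.
 \]
 If the $f_i$ are orthogonal, then $t_i=c_i$. If they form a simplex, then $t_i=\frac n{n-1}(c_i-\bar c)$, where $\bar c$ is the mean of the integers $c_i$, and these are not all equal. In either case $|t_i|\geq1/2$ for some $i$. For this $i$,
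 \[
  \|\phi\|_{m,p}\geq\|P_{K_i}M\phi\|_p=\|MP_{K_i}\phi\|_p\geq\tfrac12\,m_p(f_i).
 \]
 This is the first inequality of the theorem. The second holds because $\cS\subseteq\Gamma_\theta$.
\end{proof}

\subsection{The equivalences and proof of Theorem \ref{thm:equiv}}
\begin{proof}[Proof of Theorem \ref{thm:equiv}]
 On $\cL\cap\cP^*$ we have $\|f\|_{m,p}=m_p(f)$, so (1) implies (2). By Theorem \ref{thm:main} we have $\cS\subseteq\cP^*$, so (2) implies (3).

 Suppose (1) fails. Lemma \ref{lemma:reduce} gives nonzero $f_j\in\cL\cap\cP\cap\cU$ with $m_1(f_j)\leq m_p(f_j)\to0$. By Northcott's theorem $\delta(f_j)\to\infty$, so $f_j\in\cS$ for large $j$. Then $\|f_j\|_{m,p}=m_p(f_j)\to0$, and (3) fails.

 By Theorem \ref{thm:lattice}, (3) holds exactly when $\Gamma_\theta$ is discrete. A discrete subgroup of a Banach space is closed. Conversely, a countable closed subgroup has an isolated point by Baire's theorem, and so is discrete. Thus (3) and (4) are equivalent. Finally, \eqref{eqn:starstar} implies (3).
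\end{proof}

\section{Lower bounds}\label{sect:bounds}

In this section $f_\al$ is a nonzero element of $\cL\cap\cU$, represented by a unit $\al$ of degree $d=\delta(f_\al)$ with complex conjugates $\al_1,\ldots,\al_d$. Then $\sum_i\log|\al_i|=0$. The powers $\al_i^n$, for $1\leq i\leq d$ and $n\geq1$, are pairwise distinct, because the $f_{\al_i}$ are distinct and have the same nonzero norm.

By Lemma \ref{lemma:reduce} it is enough to prove Theorem \ref{thm:bounds} for such $\al$. For part (b) we also use that $\log\log d/\log d$ is eventually decreasing, and that $m_p$ is bounded away from zero on non-torsion numbers of bounded degree.

\subsection{The range $p\geq2$ and proof of Theorem \ref{thm:bounds}(a)}
We write $\cpc$ for logarithmic capacity.

\begin{lemma}\label{lemma:cap}
 Let $a_1,\ldots,a_N\in\bC^\times$ and $s>0$. Let $E$ be the union of the disc $D=\{|z|\leq e^{-s}\}$ and the segments $[0,a_j]$. Then
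 \[
  \log\cpc E\leq-s+\frac14\sum_{j=1}^N(s+\log|a_j|)^2 .
 \]
\end{lemma}
\begin{proof}
 Put $E_j=D\cup[0,a_j]$ and $L_j=\max\{0,s+\log|a_j|\}$. After a rotation and scaling by $e^s$, the map $z\mapsto z+1/z$ takes the complement of $E_j$ to the complement of $[-2,2\cosh L_j]$. Hence
 \[
  s+\log\cpc E_j=2\log\cosh(L_j/2)\leq L_j^2/4 .
 \]
 Let $g_0$, $g_j$ and $g$ be the Green functions of $D$, $E_j$ and $E$, with pole at infinity. The inequality $g_0-g\leq\sum_j(g_0-g_j)$ holds on $E$: at a point of $E_j$ the $j$th term equals the left side, and the other terms are nonnegative. Both sides are continuous, and are bounded and harmonic off $E$. So the inequality holds everywhere, and letting $z\to\infty$ gives
 \[
  s+\log\cpc E\leq\sum_j(s+\log\cpc E_j).\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(a)]
 It suffices to treat $p=2$. Dimitrov \cite[\S2]{Dim} showed that
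 \[
  F(z)=\prod_{i=1}^d(1-\al_i^2/z)^{1/2}(1-\al_i^4/z)^{1/2}\in\bZ[[1/z]].
 \]
 The $2d$ numbers $\al_i^2,\al_i^4$ are distinct, so $F$ is not rational. Take them as the $a_j$ in Lemma \ref{lemma:cap}, with $s=1/d$. The complement of $E$ in the Riemann sphere is simply connected, so $F$ extends holomorphically to it. By P\'olya's theorem, a series in $\bZ[[1/z]]$ with this property is rational if $\cpc E<1$ (see \cite[\S4]{Dim}). Thus $\cpc E\geq1$. Since $\sum_i\log|\al_i|=0$, the lemma gives
 \[
  \frac4d\leq\frac2d+20\sum_{i=1}^d\log^2|\al_i|=\frac2d+\frac{20}{d}\,m_2(\al)^2 .
 \]
 Hence $m_2(\al)^2\geq1/10$.
\end{proof}

\subsection{The range $1<p<2$ and proof of Theorem \ref{thm:bounds}(b)}
\begin{lemma}\label{lemma:energy}
 Let $z_j=e^{y_j+ix_j}$, for $1\leq j\leq N$, be distinct, where $N\geq2$, and let $c_j\geq0$. Then
 \[
  \sum_{j\neq l}c_jc_l\log|z_j-z_l|\leq\sum_{j\neq l}c_jc_l\max\{y_j,y_l\}+(1+\log N)\sum_jc_j^2 .
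 \]
\end{lemma}
\begin{proof}
 Put $w_{jl}=e^{-|y_j-y_l|+i(x_j-x_l)}$, so that $\log|z_j-z_l|=\max\{y_j,y_l\}+\log|1-w_{jl}|$. Let $\rho=1-1/N$. For $|w|\leq1$ we have
 \[
  |1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2)\geq0 .
 \]
 The matrix with entries
 \[
  -\log|1-\rho w_{jl}|=\sum_{r\geq1}\frac{\rho^r}{r}e^{-r|y_j-y_l|}\cos r(x_j-x_l)
 \]
 is positive semidefinite, because $e^{-r|y|}$ and $\cos rx$ are positive definite functions. Its diagonal entries equal $\log N$. Therefore
 \[
  \sum_{j\neq l}c_jc_l\log|1-w_{jl}|\leq(\log N)\sum_jc_j^2+\frac12\Big(\sum_jc_j\Big)^2\log\frac1\rho .
 \]
 By the Cauchy--Schwarz inequality the last term is at most $\sum_jc_j^2$.
\end{proof}

Write $b=b_p$ and $\Phi(s,t)=\frac12(s+t)-b\min\{s,t\}$. The $L^p$ norm enters through the next lemma.

\begin{lemma}\label{lemma:gini}
 For $s,t>0$,
 \[
  \frac1{2d}\sum_{i,j}\big|s\log|\al_i|-t\log|\al_j|\big|\leq\Phi(s,t)\,m_p(\al).
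 \]
\end{lemma}
\begin{proof}
 Let $\xi$ be the nondecreasing step function on $[0,1]$ which takes the values $d\log|\al_i|$ on intervals of length $1/d$. Then $\|\xi\|_p=m_p(\al)$. By H\"older's inequality,
 \[
  \frac12\iint|\xi(u)-\xi(v)|\,du\,dv=\int_0^1(2u-1)\xi(u)\,du\leq(1-b)\,m_p(\al).
 \]
 We may assume $s\geq t$. The left side of the lemma is $\frac12\iint|s\xi(u)-t\xi(v)|\,du\,dv$. This is at most $\frac12(s-t)\|\xi\|_1+t(1-b)\,m_p(\al)$, and $\|\xi\|_1\leq m_p(\al)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(b)]
 Let $n,n'$ run over a finite set consisting of $1$ and some primes $q$. Apply Lemma \ref{lemma:energy} to the $N$ points $\al_i^n$, giving $\al_i^n$ a weight $c_n\geq0$. The products $\prod_{i\neq j}|\al_i^n-\al_j^n|$ are positive integers, and so are the products $\prod_{i,j}|\al_i^n-\al_j^{n'}|$ for $n\neq n'$. By Dobrowolski's lemma \cite{Dob}, the latter is divisible by $q^d$ when $\{n,n'\}=\{1,q\}$.

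 Write $\max\{y,y'\}=\frac12(y+y')+\frac12|y-y'|$. The linear terms cancel, since $\sum_i\log|\al_i|=0$. Dividing by $d$ and using Lemma \ref{lemma:gini}, we get
 \begin{equation}\label{eqn:master}
  2c_1\sum_qc_q\log q\leq(1+\log N)\sum_nc_n^2+m_p(\al)\sum_{n,n'}c_nc_{n'}\Phi(n,n').
 \end{equation}

 We now choose the weights. Put $I=\int_0^1\sqrt{v-bv^2}\,dv$. Let $u$ solve
 \[
  u(0)=1,\qquad u'=-\frac{\sqrt{u-bu^2}}{2I},
 \]
 until it reaches $0$, and set $u=0$ from then on. This is a $C^1$ function of compact support on $[0,\infty)$. Substituting $v=u(x)$ gives
 \[
  \int_0^\infty u'(x)^2\,dx=\frac12,\qquad
  \iint u'(s)u'(t)\Phi(s,t)\,ds\,dt=\int_0^\infty(u-bu^2)\,dx=2I^2 .
 \]
 Put $\lambda=\log d$ and $L=\lambda^2/(2\log\lambda)$, so that $\log L\sim2\log\lambda$ and $L\log L\sim\lambda^2$. Take $c_1=L/\lambda$, and $c_q=-u'(q/L)$ for the primes $q$ with $u(q/L)>0$. Then $\log N\sim\lambda$, and the prime number theorem gives
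 \[
  \sum_qc_q\log q\sim L,\qquad \sum_qc_q^2\sim\frac{L^2}{2\lambda^2},\qquad
  \sum_{n,n'}c_nc_{n'}\Phi(n,n')\sim\frac{2I^2L^3}{\log^2L}.
 \]
 In the last sum the terms with $n=1$ or $n'=1$ contribute only $O(L^3/(\lambda\log L))$. Thus \eqref{eqn:master} becomes
 \[
  \Big(2-1-\frac12-o(1)\Big)\frac{L^2}{\lambda}\leq m_p(\al)\,\frac{2I^2L^3}{\log^2L}.
 \]
 Since $\log^2L/(\lambda L)\sim8(\log\lambda)^3/\lambda^3$, we obtain
 \[
  m_p(\al)\geq\Big(\frac2{I^2}-o(1)\Big)\Big(\frac{\log\log d}{\log d}\Big)^3.\qedhere
 \]
\end{proof}

\end{document}
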